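\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\sA}{\mathsf{A}}\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}\newcommand{\sD}{\mathsf{D}}
\newcommand{\sH}{\mathsf{H}}\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}\newcommand{\sR}{\mathsf{R}}
\newcommand{\sT}{\mathsf{T}}\newcommand{\sU}{\mathsf{U}}
\newcommand{\sX}{\mathsf{X}}\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sa}{\mathsf{a}}\newcommand{\sbb}{\mathsf{b}}
\newcommand{\sd}{\mathsf{d}}\newcommand{\su}{\mathsf{u}}
\newcommand{\sv}{\mathsf{v}}\newcommand{\cO}{\mathcal{O}}

\title{On the form factors of the lattice sine-Gordon model:\\ a short proof of the determinant formulae}
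\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grosjean, Maillet and Niccoli proved by separation of variables (SOV) that, in cyclic representations of the lattice sine-Gordon model, the form factors of all local operators are finite sums of determinants built from the Baxter $Q$-functions. We give a short proof of their theorem, for chains of even and odd length. It uses two facts. Two linear combinations of the values of $\sB^{-1}\sA$ at zeros of the quantum determinant form a Weyl pair, so that each power of the local field is a single monomial in them. The residues of $\sB^{-1}\sA$ are tensor products over the separate variables, so that any product of residues maps separate states to separate states. The outcome is one explicit formula for a full basis of local operators, in which every determinant has the size of the one giving the scalar product.
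\end{abstract}

\tableofcontents

\section{Introduction}

Form factors, the matrix elements of local operators between eigenstates of the Hamiltonian, are the data from which correlation functions are assembled. In lattice models solvable by the algebraic Bethe ansatz, they are obtained by combining a determinant formula for scalar products \cite{Sla} with the solution of the quantum inverse scattering problem \cite{KMT,MT}. When there is no reference state, Sklyanin's separation of variables \cite{Skl85,Skl95} takes the place of the Bethe ansatz, and both tools have to be built again. Early results of this kind concern the Toda chain \cite{Smi} and the Baxter--Bazhanov--Stroganov model \cite{GIPST}.

The lattice sine-Gordon model at a root of unity belongs to the second class. Its spectrum was described by SOV in \cite{NT,Nic}, and some of its local operators had been expressed through the monodromy matrix by Oota \cite{Oota}. On this basis Grosjean, Maillet and Niccoli \cite{GMN} computed the form factors of all local operators. Their theorem has four parts.

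\begin{itemize}
\item[i)] The left and right eigenstates of the transfer matrix are separate states, and the scalar product of any two separate states is a determinant.
\item[ii)] Every local operator can be reconstructed from the Yang--Baxter generators, and so written in the separate variables.
\item[iii)] The form factors of the exponential $\su_n$ of the momentum are given by one determinant.
\item[iv)] Local operators are linear combinations of ``elementary operators'', whose form factors are given by one determinant. Their own form factors are therefore finite sums of determinants, with entries that are weighted sums of $Q$-functions over the spectrum of the separate variables.
\end{itemize}

The proof in \cite{GMN} introduces a second, right SOV-representation and finds the measure by recursion. It recovers the local field from $p$ rational functions of it by a discrete Fourier transform. It obtains the SOV form of local operators from a $q$-multinomial expansion, proved by induction and a residue identity. Finally, it establishes exchange relations for the elementary operators, orders their products, and sums each ordered product with an enlarged Vandermonde determinant. The same method was applied to the Bazhanov--Stroganov model in \cite{GMN2}. We know of no other proof.

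We prove i)--iv) without these steps. As in \cite{GMN}, the starting point is the solution of the spectral problem in \cite{NT,Nic}; no result established in \cite{GMN} is used. The left eigenstates come from one summation by parts. The rest follows from two observations on $\sR(\lambda)=\sB^{-1}(\lambda)\sA(\lambda)$.

First, two linear combinations $\sX,\sY$ of Oota's operators satisfy $\sY=q\sv_n^2\sX$, where $\sv_n$ is the exponential of the field, and $\sX^p$ is a scalar. Hence $\sv_n^{2l}$ is a multiple of $\sY^l\sX^{p-l}$.

Second, each residue of $\sR(\lambda)$ is a tensor product of operators in one separate variable. This property is stable under multiplication in any order. The form factor of a product of residues is thus a scalar product of separate states, and no commutation relation between the residues is needed.

Section 2 fixes the model and states the results quoted from \cite{NT,Nic}. Part i) is proved in Section 3, part ii) in Section 4, and parts iii) and iv) in Section 5. Section 6 relates the argument to earlier work.

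\section{The sine-Gordon model}

\subsection{Definitions}

Let $p\geq3$ be odd, let $\beta^2=p'/p$ with $p'$ even and prime to $p$, and put $q^{1/2}=e^{-i\pi\beta^2/2}$. Both $q$ and $q^2$ are primitive $p$-th roots of unity. Each of the $N$ sites carries a copy of $\mathbb{C}^p$ and unitary operators with
\begin{equation}
\su_n\sv_m=q^{\delta_{nm}}\sv_m\su_n,\qquad \su_n^p=\sv_n^p=1.
\end{equation}
The monomials $\sv_n^{2l}\su_n^{j}$, $0\leq j,l\leq p-1$, form a basis of the local operators at site $n$. We write
\begin{equation}
s(x,y)=x/y-y/x,\qquad f_{n,\pm}=q^{1/2}\kappa_n^{\pm1}\sv_n+q^{-1/2}\kappa_n^{\mp1}\sv_n^{-1}.
\end{equation}
The Lax matrix, the monodromy matrix and the transfer matrix are
\begin{gather}
\sL_n(\lambda)=\kappa_n\begin{pmatrix} f_{n,+}\su_n & -i\,s(\lambda\sv_n,\xi_n)\\ -i\,s(\lambda,\xi_n\sv_n) & \su_n^{-1}f_{n,-}\end{pmatrix},\label{Lax}\\
\sM(\lambda)=\sL_N(\lambda)\cdots\sL_1(\lambda)=\begin{pmatrix}\sA(\lambda)&\sB(\lambda)\\ \sC(\lambda)&\sD(\lambda)\end{pmatrix},\qquad \sT(\lambda)=\sA(\lambda)+\sD(\lambda).
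\end{gather}
This is the model of \cite{NT,GMN}. As in \cite{GMN}, the parameters are generic subject to the conditions that make $\sT(\lambda)$ self-adjoint for real $\lambda$: the nonzero numbers $\kappa_n^2,\xi_n^2$ are real, and the sign $\kappa_n\xi_n/(\kappa_n\xi_n)^*$ does not depend on $n$. We put
\begin{gather}
K=\prod_{n=1}^N\frac{\kappa_n}{i},\qquad \Xi=\prod_{n=1}^N\xi_n,\qquad \mu_{n,\pm}=iq^{1/2}\kappa_n^{\pm1}\xi_n,\\
\sa(\lambda)=K\prod_{n=1}^N\frac{\xi_n}{\lambda}\Big(1-\frac{\lambda}{\mu_{n,+}}\Big)\Big(1-\frac{\lambda}{\mu_{n,-}}\Big),\qquad \sd(\lambda)=q^N\sa(-q\lambda).\label{ad}
\end{gather}

Let $e=1$ for $N$ even and $e=0$ for $N$ odd, and let $M=N-e$. Thus $M$ is always odd. The indices $a,b$ run over $1,\dots,M$ unless another range is given. For $N$ even the transfer matrix commutes with the charge $\Theta=\prod_n\sv_n^{(-1)^n}$, whose eigenvalues we write $q^k$, $k\in\mathbb{Z}_p$. For $N$ odd, every mention of $\Theta$ or $k$ is to be ignored.

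\subsection{SOV-representation of the Yang--Baxter algebra}

Define $F$ by $F(\lambda^p)=\prod_{j=0}^{p-1}\sa(q^j\lambda)$. The product $\prod_{j=0}^{p-1}\sB(q^j\lambda)$ is a scalar \cite{Tar,NT}. With $\Lambda=\lambda^p$, it equals
\begin{equation}\label{average}
\tfrac12\big(F(-\Lambda)-F(\Lambda)\big)=K^pZ_N^{e}\prod_a s(\Lambda,Z_a),
\end{equation}
where the right side is a factorization that we fix once and for all. Let
\[
S_a=\{x\in\mathbb{C}:x^p=Z_a\}\quad(1\leq a\leq N),\qquad S=S_1\cup\dots\cup S_M .
\]
Genericity includes the conditions
\begin{equation}\label{generic}
Z_a^2\neq Z_b^2\ \ (a\neq b),\qquad \kappa_n^4\neq1,\qquad \mu_{n,\epsilon}^p\neq-\mu_{m,\epsilon'}^p\ \ \text{for all }n,m\text{ and }\epsilon,\epsilon'=\pm .
\end{equation}
The last one gives $\kappa_n^{2p}\neq-1$, so the $f_{n,\pm}$ are invertible. It also says that $F(\Lambda)$ and $F(-\Lambda)$ have no common zero. By \eqref{average}, the operators $\sB(\mu_{n,\pm})$ are then invertible and $\sa$ has no zero on $S$.

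\medskip\noindent
\textbf{SOV-representation} (\cite[Section 4]{NT}).\footnote{We follow the normalizations of \cite[Section 2]{GMN}, where the two results quoted here are recalled. The choice of signs of the $Z_a$ in \eqref{average} is immaterial. Indeed $F(Z_a)=F(-Z_a)$ and $\sa(\lambda)\sd(\lambda/q)$ is even, so a rescaling of $\Psi$ by a function of $\eta_a$ turns $\sa(\eta_a),\sd(\eta_a)$ into $\sa(-\eta_a),\sd(-\eta_a)$.}
\emph{For generic parameters, the space of states can be identified with the space of functions $\Psi(\eta)$ on $S_1\times\dots\times S_N$ in such a way that}
\begin{align}
\sB(\lambda)&=\eta_N^e\,\sbb(\lambda),\label{B}\\
\sA(\lambda)&=e\,\sbb(\lambda)\big(\lambda\Pi\Theta-\lambda^{-1}\Pi^{-1}\Theta^{-1}\big)+\sum_a\ell_a(\lambda)\,\sa(\eta_a)\,T_a^-,\label{A}\\
\sD(\lambda)&=e\,\sbb(\lambda)\big(\lambda\Pi\Theta^{-1}-\lambda^{-1}\Pi^{-1}\Theta\big)+\sum_a\ell_a(\lambda)\,\sd(\eta_a)\,T_a^+,\label{D}
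\end{align}
\emph{and $\Theta=T_N^-$ for $N$ even. Here $T_a^\pm$ replaces $\eta_a$ by $q^{\pm1}\eta_a$ in the argument of $\Psi$, and}
\begin{equation}
\sbb(\lambda)=K\prod_a s(\lambda,\eta_a),\qquad \ell_a(\lambda)=\prod_{b\neq a}\frac{s(\lambda,\eta_b)}{s(\eta_a,\eta_b)},\qquad \Pi=\frac1\Xi\prod_a\eta_a .
\end{equation}

\subsection{SOV-characterization of the $\sT$-spectrum}

An eigenvalue $t(\lambda)$ of $\sT(\lambda)$ is an even Laurent polynomial of degree at most $N-1+e$. For $N$ even, on a state of charge $q^k$,
\begin{equation}\label{asym}
\lambda^{\mp N}t(\lambda)\to K\,\Xi^{\mp1}(q^k+q^{-k})\qquad\text{as }\lambda^{\pm1}\to\infty .
\end{equation}

\noindent
\textbf{Spectrum} (\cite{NT}, \cite[Theorems 2 and 5]{Nic}).
\emph{The family $\sT(\lambda)$, together with $\Theta$ for $N$ even, is diagonalizable with simple joint spectrum. For each eigenvalue $t$ there is a nonzero polynomial $Q_t$ such that}
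\begin{equation}\label{Baxter}
t(\lambda)Q_t(\lambda)=\sa(\lambda)Q_t(\lambda/q)+\sd(\lambda)Q_t(q\lambda).
\end{equation}

After dividing out any factors $\lambda^p-c$, we may assume that $Q_t$ vanishes identically on no set $\{x:x^p=c\}$. Put $\bar Q_t(\lambda)=\lambda^NQ_t(-\lambda)$. Since $t$ is even, \eqref{ad} and \eqref{Baxter} give the transposed equation
\begin{equation}\label{Baxterbar}
t(\lambda)\bar Q_t(\lambda)=\sa(q\lambda)\bar Q_t(q\lambda)+\sd(\lambda/q)\bar Q_t(\lambda/q).
\end{equation}

\subsection{Shift operators}

The matrix $\sM_n=\sL_{n-1}\cdots\sL_1\sL_N\cdots\sL_n$ is the monodromy matrix of the same model with cyclically permuted parameters. The data $K,\Xi,\sa,\sd,F$ are symmetric in the sites. Hence the entries $\sA_n,\sB_n,\sD_n$ of $\sM_n$ are also given by \eqref{B}--\eqref{D}, in another basis. The change of basis is an invertible operator $\sU_n$ with
\begin{equation}
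\sU_n\sA(\lambda)\sU_n^{-1}=\sA_n(\lambda),\qquad \sU_n\sB(\lambda)\sU_n^{-1}=\sB_n(\lambda),\qquad \sU_n\sD(\lambda)\sU_n^{-1}=\sD_n(\lambda).
\end{equation}
We take $\sU_1=\sU_{N+1}=1$. Entries of different Lax matrices commute, so $\operatorname{tr}\sM_n=\sT$ and $\sU_n$ commutes with $\sT(\lambda)$. For $N$ even, $\sU_n$ carries $\Theta$ to the charge of the permuted chain:
\begin{equation}\label{UTheta}
\sU_n\Theta\,\sU_n^{-1}=\Theta^{\sigma},\qquad \sigma=(-1)^{n-1}.
\end{equation}

\section{Separate states and scalar products}

\subsection{Action of left separate states on right separate states}

We use the Vandermonde determinant in the form
\begin{equation}\label{Vand}
\Delta(x_1,\dots,x_m)=\prod_{1\leq b<a\leq m}s(x_a,x_b)=\det_{1\leq a,b\leq m}\big[x_a^{2b-m-1}\big].
\end{equation}
Write $\Delta(\eta)=\Delta(\eta_1,\dots,\eta_M)$, which never vanishes by \eqref{generic}. From the product formula,
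\begin{equation}\label{minor}
\frac{\Delta(\eta)}{\prod_{b\neq a}s(\eta_a,\eta_b)}=(-1)^{M-a}\Delta(\eta_1,\dots,\widehat{\eta_a},\dots,\eta_M).
\end{equation}
In particular, $\Delta(\eta)\ell_a(\lambda)$ does not depend on $\eta_a$.

Let $\alpha_a,\beta_a$ be functions on $S_a$, for $1\leq a\leq N$. The \emph{right separate state} $|\beta\rangle$ is the function $\prod_{a=1}^N\beta_a(\eta_a)$. The \emph{left separate state} $\langle\alpha|$ is the linear form
\begin{equation}
\langle\alpha|\Psi\rangle=\sum_{\eta\in S_1\times\dots\times S_N}\Delta(\eta)\,\Psi(\eta)\prod_{a=1}^N\alpha_a(\eta_a).
\end{equation}

\begin{proposition}\label{P-scalar}
For any two separate states,
\begin{equation}
\langle\alpha|\beta\rangle=\Big(\sum_{x\in S_N}\alpha_N(x)\beta_N(x)\Big)^{e}\det_{a,b}\Big[\sum_{x\in S_a}\alpha_a(x)\beta_a(x)\,x^{2b-M-1}\Big].
\end{equation}
\end{proposition}

\begin{proof}
Row $a$ of the determinant \eqref{Vand} for $\Delta(\eta)$ depends only on $\eta_a$. By multilinearity, the sum over $\eta_a$ can be done inside that row. For $N$ even the sum over $\eta_N$ factors out.
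\end{proof}

\subsection{SOV-representation of the $\sT$-eigenstates}

Let $t$ be an eigenvalue and, for $N$ even, let $k\in\mathbb{Z}_p$ satisfy \eqref{asym}. Fix $\zeta\in S_N$. Let $\langle t_k|$ and $|t_k\rangle$ be the separate states with $\alpha_a=\bar Q_t$ and $\beta_a=Q_t$ for $a\leq M$ and, for $N$ even,
\begin{equation}
\alpha_N(x)=p^{-1/2}(x/\zeta)^{k},\qquad \beta_N(x)=p^{-1/2}(x/\zeta)^{-k}.
\end{equation}

\begin{proposition}\label{P-eigen}
The states $\langle t_k|$ and $|t_k\rangle$ are nonzero left and right eigenstates of $\sT(\lambda)$ and $\Theta$, with eigenvalues $t(\lambda)$ and $q^k$. Every joint eigenstate is a multiple of one of them.
\end{proposition}

\begin{proof}
They are nonzero by the choice of $Q_t$, and the action of $\Theta=T_N^-$ is read off from $\alpha_N$ and $\beta_N$. Interpolate $t(\lambda)$ at $\eta_1,\dots,\eta_M$, using \eqref{asym} when $N$ is even, and subtract the result from the sum of \eqref{A} and \eqref{D}. This gives
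\[
\sT(\lambda)-t(\lambda)=e\,\sbb(\lambda)\big(\lambda\Pi-\lambda^{-1}\Pi^{-1}\big)\big(\Theta+\Theta^{-1}-q^k-q^{-k}\big)+\sum_a\ell_a(\lambda)\,\sH_a,
\]
where $\sH_a=\sa(\eta_a)T_a^-+\sd(\eta_a)T_a^+-t(\eta_a)$. The first term annihilates both states, because $\Theta$ commutes with $\eta_1,\dots,\eta_M$. By \eqref{Baxter}, $\sH_a|t_k\rangle=0$.

In $\langle t_k|\ell_a(\lambda)\sH_a|\Psi\rangle$, the factor $\Delta(\eta)\ell_a(\lambda)$ does not depend on $\eta_a$. If $\psi$ denotes $\Psi$ as a function of $\eta_a$ alone, the sum over $\eta_a$ is therefore proportional to
\[
\sum_{x\in S_a}\bar Q_t(x)(\sH_a\psi)(x)=\sum_{x\in S_a}\psi(x)\big[\sa(qx)\bar Q_t(qx)+\sd(x/q)\bar Q_t(x/q)-t(x)\bar Q_t(x)\big].
\]
This vanishes by \eqref{Baxterbar}. The last assertion follows from the simplicity of the spectrum.
\end{proof}

For two eigenvalues $t,t'$ we introduce the moments
\begin{equation}
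\Phi_a(j)=\sum_{x\in S_a}\bar Q_t(x)\,Q_{t'}(x)\,x^j .
\end{equation}
Proposition \ref{P-scalar} gives $\langle t_k|t'_{k'}\rangle=(\delta_{k,k'})^e\det_{a,b}[\Phi_a(2b-M-1)]$. The states being eigenstates, this vanishes for $t\neq t'$. For $(t,k)=(t',k')$ it is independent of $k$, and it is nonzero because the family is diagonalizable with simple spectrum.

\medskip\noindent
\textbf{Remark 1.} Let $|\eta\rangle$ be the delta function at $\eta$ divided by $\Delta(\eta)$, and let $\langle\eta|$ be evaluation at $\eta$. Then $1=\sum_\eta\Delta(\eta)|\eta\rangle\langle\eta|$. Since $\Delta(\eta)\ell_a(\lambda)$ does not depend on $\eta_a$, the $a$-th terms of $\sA$ and $\sD$ act on $|\eta\rangle$ with the coefficients $\ell_a(\lambda)\sa(q\eta_a)$ and $\ell_a(\lambda)\sd(\eta_a/q)$. So the $|\eta\rangle$ form the right SOV-basis of \cite{GMN}, $\Delta$ is the measure found there, and the separate states are the same. A change of gauge only rescales the functions $\alpha_a$.

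\section{SOV-representation of local operators}

\subsection{Oota's reconstruction}

Put $\sR(\lambda)=\sB^{-1}(\lambda)\sA(\lambda)$. The next lemma is due to Oota \cite{Oota}.

\begin{lemma}\label{L-Oota}
For every site $n$,
\begin{equation}
\sU_n\sR(\mu_{n,+})\sU_n^{-1}=\su_n,\qquad \sU_n\sR(\mu_{n,-})\sU_n^{-1}=\frac{q\kappa_n^2\sv_n^2+1}{q\sv_n^2+\kappa_n^2}\,\su_n .
\end{equation}
\end{lemma}

\begin{proof}
We omit the index $n$ on local quantities. Substitution in \eqref{Lax} gives
\begin{equation}\label{Lmu}
\sL(\mu_\pm)=\kappa\begin{pmatrix}f_+\su&f_\pm\\ \su^{-1}f_\mp\su&\su^{-1}f_-\end{pmatrix}.
\end{equation}
The first column equals the second multiplied on the right by $r_+=\su$ at $\mu_+$, and by $r_-=f_-^{-1}f_+\su$ at $\mu_-$. Since $\sL_n$ is the rightmost factor of $\sM_n$, we get $\sA_n(\mu_\pm)=\sB_n(\mu_\pm)\,r_\pm$. Finally, $f_-^{-1}f_+=(q\kappa^2\sv^2+1)/(q\sv^2+\kappa^2)$.
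\end{proof}

\subsection{Inverse problem solution by a Weyl pair}

Define
\begin{equation}\label{XY}
\sX_n=\frac{\sR(\mu_{n,-})-\kappa_n^2\,\sR(\mu_{n,+})}{1-\kappa_n^4},\qquad
\sY_n=\frac{\sR(\mu_{n,+})-\kappa_n^2\,\sR(\mu_{n,-})}{1-\kappa_n^4}.
\end{equation}

\begin{proposition}\label{P-inverse}
For $0\leq j,l\leq p-1$,
\begin{equation}\label{inverse}
\sv_n^{2l}\su_n^{j}=(1+\kappa_n^{2p})\,q^{-l^2}\;\sU_n\,\sY_n^{\,l}\,\sX_n^{\,p-l}\,\sR(\mu_{n,+})^{j}\,\sU_n^{-1}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\sX,\sY$ be the conjugates of $\sX_n,\sY_n$ by $\sU_n$. Lemma \ref{L-Oota} gives
\[
\sX=(q\sv^2+\kappa^2)^{-1}\su,\qquad \sY=q\sv^2\,\sX .
\]
From $\su\sv^2=q^2\sv^2\su$ we obtain
\[
\sY^l=q^{l^2}\sv^{2l}\,\sX^l,\qquad \sX^p=\prod_{i=0}^{p-1}(q^{2i+1}\sv^2+\kappa^2)^{-1}\su^p=\frac{\su^p}{\sv^{2p}+\kappa^{2p}}=\frac1{1+\kappa^{2p}} .
\]
Thus $\sY^l\sX^{p-l}=q^{l^2}\sv^{2l}/(1+\kappa^{2p})$. Multiply on the right by $\su^j$.
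\end{proof}

\noindent
\textbf{Remark 2.} For other central values of $\su_n^p$ and $\sv_n^p$, the same computation gives \eqref{inverse} with $(\sv_n^{2p}+\kappa_n^{2p})\su_n^{-p}$ in place of $1+\kappa_n^{2p}$.

\subsection{Elementary operators}

Let $P=S$ for $N$ odd and $P=S\cup\{0,\infty\}$ for $N$ even. We attach an operator $\cO_z$ and a coefficient $c_z(\lambda)$ to each $z\in P$. For $z\in S_a$ with $a\leq M$,
\begin{equation}
\cO_z=\frac{\sa(z)\,\delta_{\eta_a,z}}{\prod_{b\neq a}s(z,\eta_b)}\,T_a^-,\qquad c_z(\lambda)=\frac1{K\,s(\lambda,z)}.
\end{equation}
For $N$ even, $\cO_\infty=\Pi\Theta$, $\cO_0=(\Pi\Theta)^{-1}$, $c_\infty(\lambda)=\lambda$ and $c_0(\lambda)=-1/\lambda$. Divide \eqref{A} on the left by \eqref{B}, and insert $1=\sum_{z\in S_a}\delta_{\eta_a,z}$ in the $a$-th term. This gives the partial fraction expansion
\begin{equation}\label{poles}
\sR(\lambda)=\eta_N^{-e}\sum_{z\in P}c_z(\lambda)\,\cO_z .
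\end{equation}
For a word $\mathbf z=(z_1,\dots,z_m)\in P^m$ put $\cO_{\mathbf z}=\cO_{z_1}\cdots\cO_{z_m}$. We call $\eta_N^{-eh}\cO_{\mathbf z}$, $h\in\mathbb{Z}$, an \emph{elementary operator}. Those of \cite{GMN} are the ones whose letters are in a prescribed order.

Set $\varepsilon(\infty)=1$, $\varepsilon(0)=-1$, $\varepsilon(z)=0$ on $S$, and $\varepsilon(\mathbf z)=\sum_i\varepsilon(z_i)$. Then $\cO_z\eta_N^{-e}=q^{\varepsilon(z)}\eta_N^{-e}\cO_z$. Inserting \eqref{poles} in \eqref{inverse} therefore gives the SOV-representation of every basis monomial. With $m=p+j$,
\begin{gather}
\sU_n^{-1}\,\sv_n^{2l}\su_n^j\,\sU_n=\sum_{\mathbf z\in P^m}C_n^{l,j}(\mathbf z)\;\eta_N^{-em}\cO_{\mathbf z},\label{expansion}\\
C_n^{l,j}(\mathbf z)=(1+\kappa_n^{2p})\,q^{-l^2+\sum_i(m-i)\varepsilon(z_i)}\prod_{i=1}^{l}c^{\sY}_{z_i}\prod_{i=l+1}^{p}c^{\sX}_{z_i}\prod_{i=p+1}^{m}c_{z_i}(\mu_{n,+}).\label{coeff}
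\end{gather}
Here $c_z^{\sX}$ and $c_z^{\sY}$ are the combinations \eqref{XY} with $c_z$ in place of $\sR$.

It remains to describe $\cO_{\mathbf z}$. For $x\in S_a$ put
\begin{equation}
g(z,x)=\begin{cases}\sa(z)\,\delta_{z,x}& z\in S_a,\\ 1/s(z,x)& z\in S\setminus S_a,\\ x^{\varepsilon(z)}& z\in\{0,\infty\}.\end{cases}
\end{equation}
Let $\nu_a$ be the number of letters of $\mathbf z$ in $S_a$, and let $\nu_{a,i}$ be the number of these among $z_1,\dots,z_{i-1}$. Define the weights
\begin{equation}\label{weights}
w_a(x)=\prod_{i=1}^m g\big(z_i,q^{-\nu_{a,i}}x\big),\qquad x\in S_a .
\end{equation}

\begin{lemma}\label{L-product}
Every $\cO_{\mathbf z}$ is a tensor product of operators in one variable:
\begin{equation}\label{product}
\cO_{\mathbf z}=(\Theta/\Xi)^{\varepsilon(\mathbf z)}\prod_a w_a(\eta_a)\,(T_a^-)^{\nu_a}.
\end{equation}
In particular, elementary operators map right separate states to right separate states.
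\end{lemma}

\begin{proof}
For one letter this is the definition of $\cO_z$. Tensor products multiply factor by factor. In the $a$-th factor, move the shifts to the right using $T_a^-g(z,\eta_a)=g(z,\eta_a/q)\,T_a^-$.
\end{proof}

\section{Form factors of local operators}

The shift operators contribute only a prefactor. By \eqref{UTheta} and the simplicity of the spectrum, $\sU_n|t_{\sigma k}\rangle=\varphi_n(t_k)|t_k\rangle$ for a nonzero number $\varphi_n(t_k)$. Likewise $\langle t_k|\sU_n$ is a multiple of $\langle t_{\sigma k}|$. The multiple is again $\varphi_n(t_k)$, because $\langle t_k|t_k\rangle=\langle t_{\sigma k}|t_{\sigma k}\rangle\neq0$. So for any operator $\mathsf W$,
\begin{equation}\label{shift}
\langle t_k|\sU_n\mathsf W\,\sU_n^{-1}|t'_{k'}\rangle=\frac{\varphi_n(t_k)}{\varphi_n(t'_{k'})}\,\langle t_{\sigma k}|\mathsf W|t'_{\sigma k'}\rangle .
\end{equation}
For $N$ even we also need the sum over the last variable:
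\begin{equation}\label{last}
\frac1p\sum_{x\in S_N}(x/\zeta)^{k-k'}x^{-h}=\zeta^{-h}\delta_{k,k'+h},
\end{equation}
where the indices are compared modulo $p$.

\subsection{Form factors of $\su_n$}

\begin{proposition}\label{P-u}
Whenever $\sB(\lambda)$ is invertible,
\begin{equation}\label{FFR}
\langle t_k|\sR(\lambda)|t'_{k'}\rangle=\Big(\frac{\delta_{k,k'+1}}{\zeta}\Big)^{e}\det_{a,b}\big[\,\mathcal U_{ab}(\lambda)\big],
\end{equation}
where $\mathcal U_{ab}=\Phi_a(2b-M)$ for $b<M$ and
\begin{equation}\label{column}
\mathcal U_{aM}(\lambda)=\sum_{x\in S_a}\frac{\bar Q_t(x)\,\sa(x)\,Q_{t'}(x/q)}{K\,s(\lambda,x)}+e\Big(\frac{\lambda q^{k'}}{\Xi}\,\Phi_a(M)-\frac{\Xi}{\lambda q^{k'}}\,\Phi_a(-M)\Big).
\end{equation}
With $\lambda=\mu_{n,+}$, Lemma \ref{L-Oota} and \eqref{shift} give $\langle t_k|\su_n|t'_{k'}\rangle$ as one determinant.
\end{proposition}

\begin{proof}
The prefactor comes from \eqref{last}. Group the terms of \eqref{poles} with $z\in S_a$ and apply \eqref{minor}. The sum over $\eta_a$ gives the first term of \eqref{column}. As in Proposition \ref{P-scalar}, the sums over the other variables give $(-1)^{M-a}\det[\Phi_c(2b-M)]_{c\neq a,\,b<M}$. The sum over $a$ is then the expansion of a determinant along its last column.

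For $N$ even, $\cO_\infty$ and $\cO_0$ multiply $|t'_{k'}\rangle$ by $(q^{k'}/\Xi)^{\pm1}\prod_a\eta_a^{\pm1}$. By Proposition \ref{P-scalar} they contribute determinants with the columns
\[
\Phi(2-M),\dots,\Phi(M-2),\Phi(M)\qquad\text{and}\qquad\Phi(-M),\Phi(2-M),\dots,\Phi(M-2).
\]
Moving $\Phi(-M)$ to the last place costs the sign $(-1)^{M-1}=1$. The three determinants now share their first $M-1$ columns, and they add up to \eqref{FFR}.
\end{proof}

\noindent
\textbf{Remark 3.} The choice $\lambda=\mu_{n,-}$ treats the second operator of Lemma \ref{L-Oota}. Its inverse $\alpha_{0,n}=\su_n^{-1}f_{n,-}f_{n,+}^{-1}$ is reached from the other end of the chain, as in \cite{Oota}. By \eqref{Lmu}, the second row of $\sL_n(\mu_{n,+})$ is $\alpha_{0,n}$ times the first. Since $\sL_n$ is the leftmost factor of $\sM_{n+1}$,
\[
\alpha_{0,n}=\sU_{n+1}\sD(\mu_{n,+})\sB^{-1}(\mu_{n,+})\sU_{n+1}^{-1}.
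\]
By \eqref{B} and \eqref{D}, $\sD(\lambda)\sB^{-1}(\lambda)=\sB^{-1}(\lambda/q)\sD(\lambda/q)$. The proof of Proposition \ref{P-u} applies to $\sB^{-1}\sD$, with $\sd(x)Q_{t'}(qx)$ in place of $\sa(x)Q_{t'}(x/q)$ and $q^{-k'}$ in place of $q^{k'}$ in \eqref{column}. So the form factors of $\alpha_{0,n}$ are also single determinants.

\subsection{Form factors of all local operators}

\begin{theorem}\label{T-main}
For a word $\mathbf z$, with the weights \eqref{weights}, let
\begin{equation}\label{Dz}
\mathcal D_{\mathbf z}=\det_{1\leq a,b\leq M}\Big[\sum_{x\in S_a}\bar Q_t(x)\,w_a(x)\,Q_{t'}(q^{-\nu_a}x)\,x^{2b-M-1}\Big].
\end{equation}
The form factors of the elementary operators are
\begin{equation}\label{FFE}
\langle t_k|\eta_N^{-eh}\cO_{\mathbf z}|t'_{k'}\rangle=\Big(\frac{\delta_{k,k'+h}}{\zeta^{h}}\Big)^{e}\Big(\frac{q^{k'}}{\Xi}\Big)^{\varepsilon(\mathbf z)}\mathcal D_{\mathbf z}.
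\end{equation}
For every site $n$ and all $0\leq j,l\leq p-1$, with the coefficients \eqref{coeff},
\begin{equation}\label{FFall}
\langle t_k|\sv_n^{2l}\su_n^j|t'_{k'}\rangle=\frac{\varphi_n(t_k)}{\varphi_n(t'_{k'})}\Big(\frac{\delta_{k,k'+\sigma j}}{\zeta^{p+j}}\Big)^{e}\sum_{\mathbf z\in P^{p+j}}C_n^{l,j}(\mathbf z)\Big(\frac{q^{\sigma k'}}{\Xi}\Big)^{\varepsilon(\mathbf z)}\mathcal D_{\mathbf z}.
\end{equation}
By linearity, this gives the form factors of every local operator.
\end{theorem}

\begin{proof}
By Lemma \ref{L-product}, $\cO_{\mathbf z}|t'_{k'}\rangle$ is $(q^{k'}/\Xi)^{\varepsilon(\mathbf z)}$ times the separate state with $\beta_a(x)=w_a(x)Q_{t'}(q^{-\nu_a}x)$ for $a\leq M$. For $N$ even, $\beta_N$ is unchanged. Proposition \ref{P-scalar} and \eqref{last} give \eqref{FFE}. Inserting \eqref{FFE} in \eqref{expansion} and using \eqref{shift} gives \eqref{FFall}.
\end{proof}

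This completes the proof of i)--iv). The sum \eqref{FFall} has at most $(pM+2e)^{p+j}$ terms, a number polynomial in $N$ at fixed $p$. For $\su_n^j$ alone, Lemma \ref{L-Oota} and \eqref{poles} give an expansion in words of length $j$.

\subsection{Determinants with Vandermonde rows}

In \cite{GMN} the form factor of an elementary operator is written as a larger determinant, made of moments and Vandermonde rows. That form is not needed above, but it follows directly from \eqref{Dz}.

Let $I=\{a:\nu_a>0\}$ and let $J$ be its complement in $\{1,\dots,M\}$. By \eqref{weights}, $\cO_{\mathbf z}\neq0$ exactly when, for each $a\in I$, the letters in $S_a$ read from left to right form a string $y_a,\,y_a/q,\dots,q^{1-\nu_a}y_a$. In that case $w_a$ is supported at $y_a$ for $a\in I$, and
\begin{equation}\label{wJ}
w_b(x)=x^{\varepsilon(\mathbf z)}\prod_{a\in I}\prod_{i=0}^{\nu_a-1}\frac1{s(q^{-i}y_a,x)}\qquad(b\in J).
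\end{equation}
We also have
\begin{equation}\label{period}
\prod_{i=0}^{p-1}s(q^{-i}y_a,x)=s(Z_a,Z_b)\qquad(x\in S_b).
\end{equation}
By \eqref{product}, a nonzero $\cO_{\mathbf z}$ therefore depends, up to a nonzero scalar, only on $\varepsilon(\mathbf z)$, on the $y_a$, and on the $\nu_a$ modulo $p$ for $a\in I$. It is thus a multiple of a word whose letters are grouped by increasing $a$, with all $\nu_a\leq p$. These are the ordered products of \cite{GMN}.

\begin{corollary}
Suppose that $\cO_{\mathbf z}\neq0$ and that all $\nu_a\leq p$. Let $W$ be the list of the points $q^{-i}y_a$ with $a\in I$ and $\nu_a\leq i\leq p$, and put $L=|J|+|W|=M+p|I|-\sum_a\nu_a$. Then
\begin{equation}
\mathcal D_{\mathbf z}=\pm\frac{\Delta(y)}{\Delta(W)}\prod_{a\in I}\frac{\bar Q_t(y_a)\,w_a(y_a)\,Q_{t'}(q^{-\nu_a}y_a)}{\prod_{b\in J}s(Z_a,Z_b)}\;
\det\begin{bmatrix}\big(\Phi_b(\varepsilon(\mathbf z)+2c-L-1)\big)_{b\in J}\\[1mm] \big(\omega^{2c-L-1}\big)_{\omega\in W}\end{bmatrix}_{1\leq c\leq L}.
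\end{equation}
Here $y=(y_a)_{a\in I}$, and the sign is that of the permutation listing $J$ and then $I$, each in increasing order.
\end{corollary}

\begin{proof}
Write $\mathcal D_{\mathbf z}$ as a sum over $\eta$ with weight $\Delta(\eta)$. Only the terms with $\eta_a=y_a$ for $a\in I$ contribute, and for them
\[
\Delta(\eta)=\pm\Delta(\eta_J)\,\Delta(y)\prod_{a\in I,\,b\in J}s(y_a,\eta_b).
\]
By \eqref{wJ} and \eqref{period}, for $b\in J$,
\[
w_b(\eta_b)\prod_{a\in I}s(y_a,\eta_b)=\eta_b^{\varepsilon(\mathbf z)}\,\frac{\prod_{\omega\in W}s(\omega,\eta_b)}{\prod_{a\in I}s(Z_a,Z_b)} .
\]
The points of $W$ have distinct squares, so $\Delta(\eta_J)\prod_{\omega\in W,\,b\in J}s(\omega,\eta_b)=\Delta(\eta_J,W)/\Delta(W)$. Now sum over each $\eta_b$ inside its row of $\Delta(\eta_J,W)$.
\end{proof}

\section{Conclusion and outlook}

\subsection{Results}

The scalar products, the reconstruction of local operators and the determinant formulae of \cite{GMN} follow from three short computations: the summation by parts in Proposition \ref{P-eigen}, the Weyl pair in Proposition \ref{P-inverse}, and the factorization in Lemma \ref{L-product}.

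The final formula is also more explicit than the original one. In \cite{GMN}, the expansion in elementary operators is shown to exist for a set of generators of the local algebra, through a reordering procedure. Formula \eqref{FFall} gives the coefficients for all $p^2$ basis monomials, and its determinants all have size $M$.

For $N$ even, two details differ from the formulae printed in \cite{GMN}. In \eqref{column} the two asymptotic terms have opposite signs and carry no factor $1/K$, as \eqref{A} requires. Also, for $n$ even the operator $\sU_n$ inverts $\Theta$, so the selection rule in \eqref{FFall} depends on the parity of the site. This agrees with the relation $\Theta\su_n=q^{\sigma}\su_n\Theta$.

\subsection{Comparison with previous SOV-results}

The theorem, the overall plan, the operators $\cO_z$, and the determinant manipulations in Propositions \ref{P-scalar} and \ref{P-u} and in the last corollary are those of \cite{GMN}. That paper also notes, as a consequence of its formulae, that local operators send eigenstates to finite sums of separate states. Lemma \ref{L-product} makes this the starting point and shows that it holds term by term. The stability of separate states under repeated action of $\sB$-type operators is used in \cite{GLR}. Multiple actions of monodromy entries on separate states of the XXX chain are computed in \cite{NPT}.

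Obtaining the measure from the transpose of the Baxter operator is an old idea. It goes back to \cite{Skl85}, is close to the orthogonality proof in \cite{GMN}, and is developed systematically in \cite{CGL}.

Lemma \ref{L-Oota} is Oota's. The relation $\sX\sY=q^2\sY\sX$ is an analogue of the $q$-commutation of consecutive modes of the difference operators of Di Francesco and Kedem \cite{DFK}. We are not aware of an earlier use of this pair to solve the inverse problem.

\subsection{Outlook}

Two questions left open in \cite{GMN} are not settled here. We do not reduce the form factors of $\sv_n$ to one determinant, and we do not compute the numbers $\varphi_n(t_k)$; for the shift operators of the Bazhanov--Stroganov model, see \cite{GMN2}. Lemma \ref{L-product} uses only the interpolation form of $\sA(\lambda)$ and the finiteness of the spectrum of the separate variables. We expect it to shorten the computation of form factors in other cyclic representations as well.

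\end{document}
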